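\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\te}{{\theta}}
\newcommand{\om}{{\omega}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\al}{{\alpha}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
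\newcommand{\bbI}{{\mathbb I}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Law}{Law}

\begin{document}
\title[Markov shifts in ergodic environments]{Markov shifts in ergodic environments: a necessary and sufficient condition for the quenched central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the quenched central limit theorem (CLT) for sums $S_n=\sum_{j=0}^{n-1}f_{\te^j\om}(\dots,X_{j-1},X_j,X_{j+1},\dots)$, where $(X_j)$ is a Markov chain in a random dynamical environment $\om$. The environment is only assumed to be ergodic. The chain is only assumed to forget its initial state in total variation, with no rate, no uniformity in $\om$ and no ellipticity. We show that the CLT with normalization $\sqrt n$ (and possibly zero variance) holds in almost every environment if and only if $S_n/\sqrt n$, suitably centered, is tight for a set of environments of positive measure. In particular, it holds whenever the quenched variance is $O(n)$.

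The main step is a converse to Gordin's method. For a function of two consecutive states, on which no moment condition is imposed, tightness forces a decomposition into a function of the environment, a square integrable martingale difference and a measurable coboundary.

As applications we obtain the same criterion, together with a Livsic theorem, for random interval maps which expand only on average. We also prove local asymptotic normality, and asymptotic normality of the maximum likelihood estimator, for hidden Markov models on general state spaces without ellipticity.
\end{abstract}
\maketitle

\section{Introduction}
Let $(Y_j)$ be iid random variables and let $S_n=\sum_{j=1}^nY_j$. On the scale $\sqrt n$ there are only two possibilities. If $Y_1\in L^2$ then $S_n$ obeys the CLT. Otherwise $S_n/\sqrt n$ escapes to infinity, however it is centered. So for iid summands the CLT is equivalent to tightness. In this paper we show that this equivalence survives for Markov shifts in an arbitrary ergodic environment.

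\subsection{Stationary weakly dependent summands}
Most CLTs for dependent variables assume a mixing rate. A standard use of the rate is to write the summands as a martingale difference plus a coboundary, following Gordin \cite{Gor}. Necessary and sufficient conditions are much rarer. Chen \cite{Chen} proved that for an ergodic Harris chain the CLT is equivalent to tightness of $S_n/\sqrt n$, by cutting the path into iid regeneration cycles. Gou\"ezel \cite{Gou} characterized convergence in law for Gibbs--Markov maps by spectral methods. Both arguments use homogeneity in time. For a totally ergodic stationary chain with $\bbE[S_n^2]=O(n)$, Peligrad \cite{Pel} proved the CLT with the random centering $\bbE[S_n|X_0,X_n]$.

\subsection{Nonstationary sequences}
\subsubsection{\textbf{Random dynamical systems}}
Suppose now that the transition probability at time $j$ is a function of $\te^j\om$, where $\te$ is an ergodic transformation. A quenched CLT is a CLT for the resulting inhomogeneous chain which holds for almost every $\om$. When the system mixes uniformly in $\om$ the theory is well developed, see \cite{DFGV} for expanding maps. Our starting point is the paper of Hafouta \cite{Haf}, which treats functions of the entire path of a Markov chain and dispenses with ellipticity. It assumes exponential mixing, uniformly in $\om$, and exponentially fast approximation of the summands by functions of finitely many coordinates.

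Uniformity is lost as soon as the environment can produce arbitrarily long stretches on which the system mixes poorly. The CLTs we know in this situation all put a quantitative hypothesis in its place. After the early work of Cogburn \cite{Cog}, Kifer \cite{Kif} induced on a set of good environments and required integrability of certain sums up to the return time. Dragi\v{c}evi\'c and Sedro \cite{DS} required the observable to be small compared with a random variable which measures the non-uniformity. Hafouta \cite{Haf23,Haf26} used mixing rates for the environment, and Auer \cite{Auer} used quantitative mixing of all orders.

We prove that no such hypothesis is needed. Once the chain forgets its initial state, the only possible obstruction to the quenched CLT is that the fluctuations of $S_n$ are larger than $\sqrt n$ (Theorem \ref{CLT}). We also find the reason for this. For functions of two consecutive states, a martingale coboundary representation exists whenever the sums do not escape to infinity on the scale $\sqrt n$ (Theorem \ref{Mart}). These results are qualitative. We obtain no CLT rates, and we do not study normalizations larger than $\sqrt n$.

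\subsubsection{\textbf{Hidden Markov models}}
A Markov chain conditioned on noisy observations of its path is a Markov chain in a random environment. Van Handel \cite{vH} proved that the conditioned chain forgets its initial state when the original chain does and the noise is nondegenerate. His theorem gives no rate, and so it provides exactly our assumption. We deduce local asymptotic normality for such models and, under standard regularity conditions, asymptotic normality of the maximum likelihood estimator (Theorems \ref{LAN} and \ref{MLE}). The estimator was shown to be consistent on general state spaces in \cite{DMOH}. The general theorems on asymptotic normality that we know of need a finite state space \cite{BR,BRR}, or transition densities which are bounded above and below \cite{JP,DMR}.

\subsection{The method}
As in \cite{Pel}, we condition on both ends of a time interval. The expected conditional variance $v_n$ of $S_n$ given $(\om,X_0,X_n)$ does not see coboundaries. If $v_n/n$ is unbounded then $S_n/\sqrt n$ escapes to infinity. If it is bounded, we average the martingale differences of the conditioned sums over translations and take a weak limit in $L^2$. This step is similar in spirit to Varadhan's treatment of closed forms \cite{Var}. What remains is shown to be a coboundary by a Livsic type lemma, a relative of the gradient lemma of Dolgopyat and Sarig \cite{DSa} for uniformly elliptic chains. Dependence on the entire path is removed by a random truncation, a device we borrow from unbiased simulation \cite{RG}.

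\section{Preliminaries and main results}

\subsection{Mixing and approximation conditions}
All measurable spaces are standard Borel. Let $(M,\bbP_0,\te)$ be an invertible ergodic probability preserving system. Let $\mu_\om$, $\om\in M$, be a measurable family of probability measures on $\cX^\bbZ$, under each of which the coordinates $(X_k)_{k\in\bbZ}$ form a (possibly inhomogeneous) Markov chain. We assume that $T_*\mu_\om=\mu_{\te\om}$, where $T$ is the left shift. Then $\tau(\om,x)=(\te\om,Tx)$ preserves $\bbP(d\om,dx)=\bbP_0(d\om)\mu_\om(dx)$. Expectations and $L^p$ norms refer to $\bbP$ unless another measure is indicated. For a measurable $f:M\times\cX^\bbZ\to\bbR$ and $I\subset\bbZ$ write
$$
S_nf=\sum_{k=0}^{n-1}f\circ\tau^k,\qquad X_I=(X_k)_{k\in I},\qquad \cF_I=\sigma(\om,X_I).
$$

Let $\|\nu-\nu'\|=\sup_\Gamma|\nu(\Gamma)-\nu'(\Gamma)|$. For random elements $A,B,C$ set
$$
\beta(A,B|C)=\bbE\|\Law(A|B,C)-\Law(A|C)\|.
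$$
This is the distance between the law of $(A,B,C)$ and the law obtained by making $A$ and $B$ conditionally independent given $C$. So it is symmetric in $A$ and $B$. By the triangle inequality,
\begin{equation}\label{more}
\beta(A,B|B',C)\le2\beta(A,(B,B')|C).
\end{equation}
The following assumption is in force throughout the paper, and it will be verified in the applications.

\begin{assumption}\label{Mix}
$\beta(n):=\beta(X_0,X_n|\om)\to0$ as $n\to\infty$.
\end{assumption}

By the Markov property, $\beta(n)=\beta(X_{(-\infty,0]},X_{[n,\infty)}|\om)$, and so $\beta(n)$ is nonincreasing.

\begin{remark}
Assumption \ref{Mix} holds if some iterate of the transition probabilities satisfies a Doeblin minorization for a set of $\om$ of positive measure. It also holds under the condition $\varpi_{q,\infty}(n)\to0$ of \cite{Haf}. It does not cover chains which mix in $L^2$ but not in total variation.
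\end{remark}

\begin{definition}\label{Def}
A \emph{window} for $f$ is a random finite interval $W\subset\bbZ$ containing $0$ such that, for every interval $I$, both $\bbI(W=I)$ and $f\bbI(W=I)$ are $\cF_I$-measurable. Put $W^{(k)}=k+W\circ\tau^k$ and $N(W)=\#\{k:0\in W^{(k)}\}$. We call $f$ \emph{finitary} if it has a window with $N(W)<\infty$ a.s. We call $f$ \emph{almost finitary} if $f=\sum_{j\ge0}f_j$ a.s., where $f_j$ has a window $W_j$, and there are numbers $p_j\in(0,1]$ with $p_0=1$ such that
\begin{equation}\label{AF}
\sum_{j\ge0}p_jN(W_j)<\infty\ \text{ a.s.}\qquad\text{and}\qquad\sum_{j\ge1}p_j^{-1}\bbE[f_j^2]<\infty.
\end{equation}
\end{definition}

No integrability is required of $f_0$ or of the lengths of the windows. Every measurable function of $\om$ and of a fixed finite set of coordinates is finitary.

\begin{example}
A function $f\in L^2$ is almost finitary if
\begin{equation}\label{approx}
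\sum_{r\ge1}r^{-1/2}\left\|f-\bbE[f|\cF_{[-r,r]}]\right\|_{L^2}<\infty.
\end{equation}
Indeed, let $F_j=\bbE[f|\cF_{[-2^j,2^j]}]$ and $e_j=\|f-F_j\|_{L^2}$, so that $\sum_j2^{j/2}e_j<\infty$. Take $W_j=[-2^j,2^j]$ and $f_0=F_0$, and for $j\ge1$ take $f_j=F_j-F_{j-1}$ and $p_j=\min(1,2^{-j/2}e_{j-1}+4^{-j})$. In \cite{Haf} the approximation errors are assumed to decay exponentially.
\end{example}

\subsection{The quenched CLT}
We denote by $\cN(0,\Sigma^2)$ the centered normal law, which is the unit mass at $0$ when $\Sigma=0$.

\begin{theorem}\label{CLT}
Let $f$ be almost finitary. There is a constant $\Sigma\in[0,\infty]$ with the following properties.
\vskip0.1cm
(i) If $\Sigma=\infty$ then for $\bbP_0$-a.a. $\om$ and all $K>0$,
$$
\lim_{n\to\infty}\sup_{a\in\bbR}\mu_\om\left(|S_nf-a|\le K\sqrt n\right)=0.
$$

(ii) If $\Sigma<\infty$ then there is a measurable $c:M\to\bbR$ such that, with $A_n=\sum_{k=0}^{n-1}c\circ\te^k$,
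\begin{equation}\label{conv}
\Law_{\mu_\om}\left(\frac{S_nf-A_n(\om)}{\sqrt n}\right)\longrightarrow\cN(0,\Sigma^2)
\end{equation}
weakly, in $\bbP_0$-probability. Moreover, for $\bbP_0$-a.a. $\om$, \eqref{conv} holds along a set of integers of density one.
\vskip0.1cm
(iii) The following conditions are equivalent.

\quad(a) $\Sigma<\infty$, and for $\bbP_0$-a.a. $\om$ the convergence \eqref{conv} holds along all the integers.

\quad(b) For every $\om$ in a set of positive measure there are numbers $a_n(\om)$ such that the sequence $(S_nf-a_n(\om))/\sqrt n$ is tight under $\mu_\om$.
\end{theorem}

\begin{corollary}\label{VarCor}
Let $f$ be almost finitary, with $f(\om,\cdot)\in L^2(\mu_\om)$ for a.a. $\om$. If $\Var_{\mu_\om}(S_nf)=O(n)$ for a set of $\om$ of positive measure, then $\Sigma<\infty$ and for $\bbP_0$-a.a. $\om$,
$$
\Law_{\mu_\om}\left(\frac{S_nf-\mu_\om(S_nf)}{\sqrt n}\right)\longrightarrow\cN(0,\Sigma^2).
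$$
This is the case when $\sum_{k\ge0}\int|\Cov_{\mu_\om}(f,f\circ\tau^k)|\,d\bbP_0(\om)<\infty$.
\end{corollary}

\begin{remark}
The exceptional times in (ii) can occur. Let $X_k$ be independent symmetric signs, and let $\om=(\om_k)$ be iid and positive with infinite second moment. Take $f=X_1+\om_1X_1-\om_0X_0$. Then $S_nf=X_1+\dots+X_n+\om_nX_n-\om_0X_0$ and $\Sigma=1$. However, (b) fails since $\limsup_n\om_n/\sqrt n=\infty$ a.s.
\end{remark}

\subsection{The martingale coboundary representation and Livsic regularity}
Suppose that $f$ is $\cF_{\{0,1\}}$-measurable. We define the variance of a law $\nu$ on $\bbR$ by $\frac12\iint(s-s')^2\nu(ds)\nu(ds')\in[0,\infty]$, which needs no integrability, and we set
$$
v_n=\bbE\left[\Var(S_nf|\cF_{\{0,n\}})\right],\qquad V=\sup_{n\ge1}\frac{v_n}{n}.
$$

\begin{theorem}\label{Mart}
Let $f$ be any $\cF_{\{0,1\}}$-measurable function. Then $\Sigma^2=V$. This number is finite if and only if
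\begin{equation}\label{dec}
f=c(\om)+m+h\circ\tau-h\quad\text{a.s.},
\end{equation}
where $c:M\to\bbR$ is measurable, $h$ is $\cF_{\{0\}}$-measurable, and $m\in L^2$ is $\cF_{\{0,1\}}$-measurable with $\bbE[m|\cF_{(-\infty,0]}]=0$. In that case $\Sigma^2=\bbE[m^2]$.
\end{theorem}

In particular, $\Sigma=0$ if and only if $f=c(\om)+h\circ\tau-h$. If this equation has a measurable solution $h$ which depends on the entire path then $S_nf-A_n$ is tight under $\bbP$, so $\Sigma=0$. Hence it also has a solution which depends only on $(\om,X_0)$, possibly with another $c$. Lemma \ref{Enlarge} shows that Theorem \ref{Mart} applies to every finitary function after enlarging the chain.

\section{Reduction to functions of two states and related results}

\subsection{Two ergodic lemmas}
\begin{lemma}\label{Erg}
For every $L\ge1$, each $\tau^L$-invariant function is a.s. a function of $\om$. In particular, $\tau$ is ergodic.
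\end{lemma}
\begin{proof}
Let $F\circ\tau^L=F$ and $|F|\le1$, and put $F_r=\bbE[F|\cF_{[-r,r]}]$. Then
$$
\int\Var_{\mu_\om}(F)\,d\bbP_0=\int\Cov_{\mu_\om}(F,F\circ\tau^{nL})\,d\bbP_0\le4\|F-F_r\|_{L^1}+4\beta(nL-2r).
$$
Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

The second part of the next lemma is Tanny's zero-one law \cite{Tan}.
\begin{lemma}\label{Tanny}
(i) If $u:M\to\bbR$ is measurable and $(u\circ\te-u)^+\in L^1(\bbP_0)$, then $u\circ\te^n/n\to0$ a.s. as $n\to\pm\infty$.

(ii) If $g:M\to[0,\infty)$ is measurable and $\limsup_{n\to\infty}g\circ\te^n/n<\infty$ with positive probability, then $g\circ\te^n/n\to0$ a.s.
\end{lemma}
\begin{proof}
(i) By the ergodic theorem, $(u\circ\te^n-u)/n$ converges a.s. to a constant in $[-\infty,\infty)$. It also converges to $0$ in probability.

(ii) The upper limit is invariant, so a.s. it is smaller than some constant $K$. Then $u=\sup_{n\ge0}(g\circ\te^n-Kn)$ is finite, $u\ge g$ and $u\circ\te\le u+K$. Apply (i).
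\end{proof}

\subsection{Finitary functions}
\begin{lemma}\label{Enlarge}
Let $f$ be finitary. There is a random element $\hat X_0$ such that $\hat X_t=\hat X_0\circ\tau^t$, $t\in\bbZ$, is a Markov chain under almost every $\mu_\om$, this chain satisfies Assumption \ref{Mix}, and $f$ is a function of $(\om,\hat X_0)$.
\end{lemma}
\begin{proof}
Let $W$ be a window for $f$ with $N(W)<\infty$. Set $K_t=\{k:t\in W^{(k)}\}$ and $J_t=\bigcup_{k\in K_t}W^{(k)}$. Then $K_t$ is a finite set and $J_t$ is a finite interval, and both contain $t$. Let $\hat X_t$ record $K_t$, the windows $W^{(k)}$ for $k\in K_t$, and $X_{J_t}$, with all indices translated by $-t$. Since $W\subset J_0$, $f$ is a function of $(\om,\hat X_0)$.

Fix $\om$, a finite set $K\ni0$ and intervals $I_k\supset\{0,k\}$, $k\in K$, with union $J$. The event that $K_0=K$ and $W^{(k)}=I_k$ for all $k\in K$ is the intersection of
$$
\bigcap_{k\in K}\{W^{(k)}=I_k\},\qquad\bigcap_{k<0,\,k\notin K}\{W^{(k)}\subset(-\infty,0)\},\qquad\bigcap_{k>0,\,k\notin K}\{W^{(k)}\subset(0,\infty)\}.
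$$
These three events are determined by $X_J$, by $X_{(-\infty,0]}$ and by $X_{[0,\infty)}$, respectively. Given $X_J$, the sequences $X_{(-\infty,0]}$ and $X_{[0,\infty)}$ are independent, and they remain independent after conditioning on such a product event. So they are independent given $\hat X_0$.

Let $t<0$. A window which contains $t$ either contains $0$ or lies in $(-\infty,0)$. In the first case it is recorded in $\hat X_0$, together with its coordinates. In the second case it can be read from $X_{(-\infty,0]}$. Thus $\hat X_{(-\infty,0]}$ is a function of $(\hat X_0,X_{(-\infty,0]})$, and similarly $\hat X_{[0,\infty)}$ is a function of $(\hat X_0,X_{[0,\infty)})$. This gives the Markov property at time $0$, and by stationarity at all times.

Finally, if we define $\hat X_0$ using only the windows which lie in $[-r,r]$, we get an $\cF_{[-r,r]}$-measurable element which equals $\hat X_0$ when $J_0\subset[-r,r]$. Hence
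$$
\beta(\hat X_0,\hat X_n|\om)\le\beta(n-2r)+6\,\bbP(J_0\not\subset[-r,r]).
$$
Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\subsection{A random truncation}
Let $f$ be almost finitary. Let $\eta_{k,j}$, $k\in\bbZ$, $j\ge0$, be independent Bernoulli variables with means $p_j$, which are independent of $(\om,X)$. The chain $X_k^*=(X_k,(\eta_{k,j})_{j\ge0})$ has the same coefficients $\beta(n)$ as $(X_k)$. Set
$$
f^*=\sum_{j\ge0}\frac{\eta_{0,j}}{p_j}f_j.
$$
Since $N(W_j)\ge1$ we have $\sum_jp_j<\infty$, so a.s. only finitely many terms are nonzero. Denote by $\varphi_{n,\om}$ and $\varphi^*_{n,\om}$ the characteristic functions of $S_nf/\sqrt n$ and $S_nf^*/\sqrt n$ in the environment $\om$.

\begin{lemma}\label{Noise}
The function $f^*$ is finitary for the chain $(X_k^*)$. There is a constant $s\ge0$ such that for a.a. $\om$ and all $t\in\bbR$,
\begin{equation}\label{noise}
\varphi^*_{n,\om}(t)-e^{-s^2t^2/2}\varphi_{n,\om}(t)\longrightarrow0.
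\end{equation}
\end{lemma}
\begin{proof}
The union $W^*$ of those $W_j$ for which $\eta_{0,j}=1$ is a window for $f^*$. We have
$$
N(W^*)\le\sum_{j,k}\eta_{k,j}\bbI(0\in W_j^{(k)}).
$$
Given $(\om,X)$, the right hand side has expectation $\sum_jp_jN(W_j)<\infty$. So $f^*$ is finitary.

Let $\zeta=f^*-f=\sum_{j\ge1}(\eta_{0,j}/p_j-1)f_j$. By \eqref{AF}, $s^2:=\bbE[\zeta^2]<\infty$. Given $(\om,X)$, the summands of $S_n\zeta$ are independent and centered. Apply the ergodic theorem to $\bbE[\zeta^2\bbI(|\zeta|\ge K)|\om,X]$ for $K=0,1,2,\dots$. It shows that for a.a. $(\om,X)$ the conditional variance of $S_n\zeta/\sqrt n$ tends to $s^2$ and Lindeberg's condition holds. So $\bbE[e^{itS_n\zeta/\sqrt n}|\om,X]\to e^{-s^2t^2/2}$ for all $t$. Multiply by $e^{itS_nf/\sqrt n}$ and integrate with respect to $\mu_\om$.
\end{proof}

\section{Examples and applications}
The proofs of the main results, in Sections \ref{MartSec} and \ref{ProofSec}, do not use this section.

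\subsection{Random maps which expand on average}
Let $T_\om$ be a map of $[0,1]$ with finitely or countably many full branches, whose domains partition $[0,1]$ up to a Lebesgue null set. We assume that the inverse branches $y_{\om,a}:[0,1]\to[0,1]$, $a=1,2,\dots$, are $C^2$, have nonvanishing derivatives and are measurable in $\om$. Put $T_\om^n=T_{\te^{n-1}\om}\circ\dots\circ T_\om$, $\ell_n(\om)=\sup|(T_\om^n)'|^{-1}$ and $\kappa(\om)=\sup|T_\om''|/|T_\om'|^2$. We assume that
\begin{equation}\label{eoa}
\ln^+\kappa,\ \ln^+\ell_1\in L^1(\bbP_0)\quad\text{and}\quad\int\ln\ell_N\,d\bbP_0<0\ \text{ for some }N.
\end{equation}
Individual maps may have neutral or attracting fixed points. Let $F_\om:[0,1]\to\bbR$ be a measurable family such that $|F_\om(x)-F_\om(x')|\le H(\om)|x-x'|^\gamma$, where $\gamma\in(0,1]$ and $\ln^+H\in L^1(\bbP_0)$.

\begin{theorem}\label{Maps}
There is a unique measurable family of absolutely continuous probability measures $\nu_\om$ with $(T_\om)_*\nu_\om=\nu_{\te\om}$. The conclusions of Theorem \ref{CLT} and Corollary \ref{VarCor} hold for the sums $\sum_{k=0}^{n-1}F_{\te^k\om}\circ T_\om^k$ under $\nu_\om$. Moreover, $\Sigma=0$ if and only if
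\begin{equation}\label{cob}
F_\om=c(\om)+h_{\te\om}\circ T_\om-h_\om\quad\text{a.e.}
\end{equation}
for some measurable $c$ and $h$, and then $h_\om$ can be taken to be $\gamma$-H\"older.
\end{theorem}

Existence and uniqueness of $\nu_\om$ are well known under closely related hypotheses \cite{Buz}. We include the short argument.

\begin{proof}
\emph{Step 1: the densities.} Call $C:M\to[0,\infty)$ tempered if $\ln^+C(\te^n\om)=o(|n|)$ a.s. Then $\kappa$, $\ell_1$ and $H$ are tempered. By \eqref{eoa} and Kingman's theorem, $\ell_n(\om)$ and $\ell_n(\te^{-n}\om)$ a.s. tend to $0$ exponentially fast. So
$$
K(\om)=\sum_{j\ge0}\kappa(\te^{-j-1}\om)\ell_j(\te^{-j}\om)<\infty.
$$
Since $K\circ\te\le\kappa+\ell_1K$, Lemma \ref{Tanny} (i) with $u=\ln(1+K)$ shows that $K$ is tempered.

Let $\cL_\om\rho=\sum_a|y_{\om,a}'|\,\rho\circ y_{\om,a}$. By the chain rule, the logarithm of the probability density $\cL_{\te^{-1}\om}\cdots\cL_{\te^{-j}\om}1$ is $K(\om)$-Lipschitz. The same is true for the average $\rho^{(n)}_\om$ of these densities over $0\le j<n$, and $\|\cL_\om\rho_\om^{(n)}-\rho_{\te\om}^{(n)}\|_{L^1(dx)}\le2/n$. The sequence $\rho^{(n)}$ is bounded in $L^2(e^{-2K}d\bbP_0\,dx)$, so by Mazur's lemma some convex combinations of its tails converge a.e. The limit is a family of densities such that $\cL_\om\rho_\om=\rho_{\te\om}$ and $\ln\rho_\om$ is $K(\om)$-Lipschitz. Set $\nu_\om=\rho_\om dx$ and
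$$
g_{\om,a}=|y_{\om,a}'|\,\frac{\rho_\om\circ y_{\om,a}}{\rho_{\te\om}}.
$$
Then $\sum_ag_{\om,a}=1$, and $\ln g_{\om,a}$ is Lipschitz with the tempered constant $K'=\kappa+\ell_1K+K\circ\te$. With $\ve_r(\om)=K'(\om)\ell_r(\te\om)$ and $\delta_r(\om)=H(\om)\ell_r(\om)^\gamma$ we have, a.s.,
\begin{equation}\label{sums}
\sum_{r\ge0}\ve_r(\te^{-r}\om)<\infty,\qquad B(\om):=\sum_{r\ge1}\delta_r(\te^{-r}\om)<\infty.
\end{equation}

\emph{Step 2: coding by independent variables.} We use a random version of the construction in \cite{CFF}. A sequence of digits $\xi=(\xi_k)$ determines points $x_k$ with $x_k=y_{\te^k\om,\xi_k}(x_{k+1})$, and $x_k$ depends only on $\xi_{[k,\infty)}$. Let $g_a^{(r)}$ be the infimum of $g_{\om,a}(x_1)$ over all sequences with given $\xi_1,\dots,\xi_r$. It increases to $g_{\om,a}(x_1)$ as $r\to\infty$. Put $g_a^{(-1)}=0$ and $z_r(\om)=\inf_\xi\sum_ag_a^{(r)}$. Then $z_r$ is nondecreasing in $r$ and $z_r\ge e^{-\ve_r}$.

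Divide $[0,1)$ into consecutive layers $r=0,1,\dots$, where layer $r$ consists of one interval with label $a$ and length $g_a^{(r)}-g_a^{(r-1)}$ for each $a$. Let $\Psi_\om(u;\xi_1,\xi_2,\dots)$ be the label of the interval which contains $u$. If $u$ is uniformly distributed then this label equals $a$ with probability $g_{\om,a}(x_1)$. If $u<z_r(\om)$ then it does not depend on the digits after $\xi_r$.

Let $U_k$ be iid and uniform on $[0,1)$. They form a Markov chain with $\beta(n)=0$. Call $t$ a \emph{cut} if $U_{t-r}<z_r(\te^{t-r}\om)$ for all $r\ge0$. By \eqref{sums} this has positive probability, so by Lemma \ref{Erg} the cuts are a.s. unbounded in both directions. Consider the recursion
$$
\xi_k=\Psi_{\te^k\om}(U_k;\xi_{k+1},\xi_{k+2},\dots).
$$
If $t$ is a cut, it determines $\xi_t,\xi_{t-1},\dots$ without using later digits. So it has a unique solution. If we instead run it backwards from an independent point with law $\nu_{\te^n\om}$ at time $n$, we get a point with law $\nu_\om$ at time $0$, whose digits agree with $\xi$ up to the last cut before $n$. Letting $n\to\infty$, we see that $x_0$ has law $\nu_\om$. Also $x_k=T_\om^kx_0$ a.s., so the Birkhoff sums have the law of $S_nf$ with $f=F_\om(x_0)$. The skew product of the maps $T_\om$ is a factor of $\tau$ and is therefore ergodic. Since $\rho_\om>0$, this gives uniqueness.

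\emph{Step 3: $f$ is almost finitary.} Let $r_j(\om)$ be the least $r\ge1$ with $\delta_r(\om)\le2^{-j}$. Let $F^{(j)}$ be the infimum of $F_\om(x_0)$ over all sequences with given $\xi_0,\dots,\xi_{r_j-1}$. Take $f_0=F^{(0)}$, $f_j=F^{(j)}-F^{(j-1)}$ and $p_j=2^{-j}$. Then $|f_j|\le2^{1-j}$ for $j\ge1$, which gives the second condition in \eqref{AF}. A window for $f_j$ is $W_j=[0,t]$, where $t$ is the least integer $t\ge r_j-1$ such that $U_i<z_{t-i}(\te^i\om)$ for $0\le i\le t$.

Fix a cut $t_0<0$. If $k\le t_0$ and $0\in W_j^{(k)}$ then $r_j(\te^k\om)>t_0+1-k$, and so $2^{-j}<\delta_{t_0+1-k}(\te^k\om)$. Therefore
$$
\sum_jp_jN(W_j)\le2|t_0|+2B(\te^{t_0+1}\om)<\infty.
$$
Thus Theorem \ref{CLT} and Corollary \ref{VarCor} apply.

\emph{Step 4: the case $\Sigma=0$.} If \eqref{cob} holds then $S_nf-\sum_{k<n}c\circ\te^k$ is tight under $\bbP$, so $\Sigma=0$. For the converse, given digit sequences $\xi,\xi'$ which differ in finitely many places, put
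$$
D_\om(\xi,\xi')=\sum_{k\in\bbZ}\left(F_{\te^k\om}(x_k)-F_{\te^k\om}(x_k')\right).
$$
The terms vanish for large $k$. By \eqref{sums}, the series converges uniformly in the common digits and depends continuously on them.

Suppose first that $D_\om\equiv0$ for a.a. $\om$. With $y^{(r)}=y_{\te^{-r}\om,1}\circ\dots\circ y_{\te^{-1}\om,1}$ define
$$
h_\om(x)=\sum_{r\ge1}\left(F_{\te^{-r}\om}(y^{(r)}(x))-F_{\te^{-r}\om}(y^{(r)}(0))\right).
$$
This function is $\gamma$-H\"older with constant $B(\om)$. Changing the digit at time $0$, we see that $(F_\om+h_\om)\circ y_{\om,a}$ does not depend on $a$. For $a=1$ it differs from $h_{\te\om}$ by a constant. This is \eqref{cob}.

Otherwise, by continuity and stationarity, there are $b>0$, two words $w,w'$ of the same length $L$ and a set $G\subset M$ of positive measure with the following property. For $\om\in G$ we have $D_\om(\xi,\xi')\ge b$ whenever $\xi_{[0,L)}=w$, $\xi'_{[0,L)}=w'$ and the other digits agree. We show that then $\Sigma>0$.

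Choose disjoint boxes $E_\om,E'_\om\subset[0,1)^L$ of equal positive volume, which lie in layer $0$ in each coordinate and produce the words $w$ and $w'$. Call the block $[k,k+L)$ \emph{free} if $\te^k\om\in G$, $k-1$ is a cut and $U_{[k,k+L)}\in E_{\te^k\om}\cup E'_{\te^k\om}$. This event has some probability $2q>0$. By the ergodic theorem, for a.a. $\om$ the following holds with probability tending to one: for some residue class mod $L$, at least $qn/L$ free blocks inside $[0,n)$ start in that class.

Fix a class. Condition on the set of its free blocks inside $[0,n)$, say $N$ in number, and on the variables $U_i$ outside them. Moving $U_{[k,k+L)}$ within the two boxes changes neither the cuts, nor this set of blocks, nor any digit outside the block. So the $N$ blocks carry $w$ or $w'$ independently, with probability $\frac12$ each. Up to an error of at most $B(\om)$, which comes from the negative times in $D_\om$, the sum $S_nf$ is a function of these choices which increases by at least $b$ whenever $w'$ is changed to $w$. By the theorem of Erd\H{o}s \cite{Erd}, a subset of $\{0,1\}^N$ with no chain of more than $j$ elements has uniform measure at most $j2^{-N}\binom N{[N/2]}\le j/\sqrt N$. Summing over the classes, we get a constant $C$ such that for all $\ve>0$,
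$$
\limsup_{n\to\infty}\sup_a\mu_\om(|S_nf-a|\le\ve\sqrt n)\le C\ve.
$$
By Theorem \ref{CLT} (ii), $\Sigma\ne0$.
\end{proof}

\subsection{Hidden Markov models}
Let $\al\in\Lambda\subset\bbR^d$ be a parameter. Under $P_\al$, let $(X_k)$ be a stationary Markov chain with invariant density $\pi_\al$ and transition density $q_\al$. Given this chain, let the observations $Y_k$ be independent with densities $g_\al(X_k,\cdot)$. All densities are taken with respect to fixed $\sigma$-finite measures. The complete density and the likelihood are
$$
p_{\al,n}(x,y)=\pi_\al(x_0)g_\al(x_0,y_0)\prod_{k=1}^nq_\al(x_{k-1},x_k)g_\al(x_k,y_k),\qquad L_n(\al)=\int p_{\al,n}(x,Y_{[0,n]})\,dx.
$$
The true parameter $\al_*$ is an interior point of $\Lambda$, and we write $P=P_{\al_*}$ and $E=E_{\al_*}$.

\subsubsection{Local asymptotic normality}
\begin{assumption}\label{HMM}
(1) We have $g_{\al_*}>0$, and $E\|\Law(X_n|X_0)-\Law(X_n)\|\to0$ under $P$.

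(2) The map $\al\mapsto p_{\al,0}\in L^1$ is continuous at $\al_*$. The densities $r_\al(x,x',y)=q_\al(x,x')g_\al(x',y)$ are differentiable in quadratic mean at $\al_*$. That is, there is a function $s$ with $E|s(X_0,X_1,Y_1)|^2<\infty$ such that
$$
\int\left(\sqrt{r_{\al_*+u}}-\sqrt{r_{\al_*}}-\tfrac12(u\cdot s)\sqrt{r_{\al_*}}\right)^2\pi_{\al_*}(x)\,dx\,dx'dy=o(|u|^2).
$$
\end{assumption}

Put $\Gamma_n=n^{-1/2}\sum_{k=1}^ns(X_{k-1},X_k,Y_k)$, $J=E[ss^{\mathsf T}]$ and $\Delta_n=E[\Gamma_n|Y_{[0,n]}]$.

\begin{theorem}\label{LAN}
Under Assumption \ref{HMM} there is a positive semidefinite matrix $\cI$ such that $\Delta_n$ converges in law to $\cN(0,\cI)$, and for every $u\in\bbR^d$,
\begin{equation}\label{lan}
\ln\frac{L_n(\al_*+u/\sqrt n)}{L_n(\al_*)}=u\cdot\Delta_n-\frac12u\cdot\cI u+o_P(1).
\end{equation}
\end{theorem}

We use two known results. The first is van Handel's theorem on the stability of the filter \cite[Section 5]{vH}. Under Assumption \ref{HMM} (1) it gives
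\begin{equation}\label{filter}
b(r):=E\|\Law(X_r|X_0,Y_{[0,r]})-\Law(X_r|Y_{[0,r]})\|\longrightarrow0.
\end{equation}
The second is local asymptotic normality for a fully observed ergodic Markov chain \cite{Rou,HJL}. Under Assumption \ref{HMM}, the summands of $\Gamma_n$ are martingale differences, $\Gamma_n$ converges in law to $\cN(0,J)$, and
\begin{equation}\label{full}
\ln R_n=u\cdot\Gamma_n-\frac12u\cdot Ju+o_P(1),\quad\text{where }R_n=\frac{p_{\al_*+u/\sqrt n,n}}{p_{\al_*,n}}(X,Y).
\end{equation}
Passing from \eqref{full} to \eqref{lan} by conditioning goes back to \cite{LY} and \cite{BR}. The new ingredient is the conditional CLT.

\begin{proof}[Proof of Theorem \ref{LAN}]
Take $\om=Y=(Y_k)_{k\in\bbZ}$, which is ergodic, and $\mu_\om=\Law(X|Y)$. Since $Z_k=(X_k,Y_k)$ is a Markov chain, $(X_k)$ is a Markov chain under $\mu_\om$, and
$$
\beta(Z_{(-\infty,0]},Z_{[r,\infty)}|Y_{[0,r]})=b(r).
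$$
Two applications of \eqref{more} give $\beta(X_0,X_r|Y)\le4b(r)$, so Assumption \ref{Mix} holds. By \eqref{more} we also see that, for $n\geq 2r$, both $\beta(Y_{(-\infty,0)},X_{[r,n-r]}|Y_{[0,n]})$ and $\beta(Y_{(n,\infty)},X_{[r,n-r]}|Y_{(-\infty,n]})$ are at most $2b(r)$. Hence
\begin{equation}\label{window}
E\|\Law(X_{[r,n-r]}|Y)-\Law(X_{[r,n-r]}|Y_{[0,n]})\|\le4b(r).
\end{equation}

Each coordinate of $s(X_0,X_1,Y_1)$ satisfies $v_n\le nE|s|^2$. By Theorem \ref{Mart}, $s$ has a vector valued representation \eqref{dec}. Let $J'=E[mm^{\mathsf T}]$ and $a_n=n^{-1/2}\sum_{k<n}c(\te^kY)$. The coboundary contributes $o_P(1)$ to $\Gamma_n$. By the quenched martingale CLT \eqref{mclt} and the Cram\'er--Wold device, $\Law(\Gamma_n-a_n|Y)\to\cN(0,J')$ in probability. For fixed $r$, the first and last $r$ summands of $\Gamma_n$ are negligible. So \eqref{window} gives, for every bounded Lipschitz function $\phi$,
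\begin{equation}\label{cond}
E[\phi(\Gamma_n)|Y_{[0,n]}]-\int\phi(a_n+z)\,\cN(0,J')(dz)\longrightarrow0\quad\text{in }L^1.
\end{equation}
Taking $\phi(z)=e^{it\cdot z}$ and then expectations, we see that $a_n$ converges in law to $\cN(0,\cI)$, where $\cI=J-J'$. Taking for $\phi$ truncations of the identity, and using that $\Gamma_n$ is bounded in $L^2$, we get $\Delta_n-a_n=o_P(1)$.

Next, $E[R_n]\le1$, and by \eqref{full} $R_n$ converges in law to a variable with mean one. So $(R_n)$ is uniformly integrable and $E[R_n]\to1$. The likelihood ratio in \eqref{lan} is at least $E[R_n|Y_{[0,n]}]$ and has expectation at most one. So the two differ by $o(1)$ in $L^1$. Now apply \eqref{cond} with $\phi(z)=\min(K,e^{u\cdot z-u\cdot Ju/2})$ and let $K\to\infty$. By uniform integrability and the tightness of $a_n$, the likelihood ratio equals
$$
\int e^{u\cdot(a_n+z)-u\cdot Ju/2}\,\cN(0,J')(dz)+o_P(1)=e^{u\cdot a_n-u\cdot\cI u/2}+o_P(1).
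$$
Taking logarithms gives \eqref{lan}.
\end{proof}

\subsubsection{The maximum likelihood estimator}
\begin{assumption}\label{Reg}
The set $\Lambda$ is a compact box, and the following hold.

(1) The densities $\pi_\al,q_\al,g_\al$ are $C^1$ in $\al$, and their zero sets do not depend on $\al$. For some $p>\max(d,2)$,
$$
\sup_\al E_\al\left[|\nabla\ln\pi_\al(X_0)|^p+|\nabla\ln q_\al(X_0,X_1)|^p+|\nabla\ln g_\al(X_0,Y_0)|^p\right]<\infty.
$$

(2) For every $j$, $\sup_\al E_\al\|\Law_\al(X_n|X_0)-\Law_\al(X_n)\|=O(n^{-j})$.

(3) For $\al\ne\al_*$, the laws of $Y$ under $P_\al$ and $P$ are different. For some $k$, the Fisher information of $Y_{[0,k]}$ at $\al_*$ is invertible.
\end{assumption}

\begin{theorem}\label{MLE}
Let Assumptions \ref{HMM} and \ref{Reg} hold, and let $\hat\al_n$ be a measurable maximizer of $L_n$. Then $\cI$ is invertible and $\sqrt n(\hat\al_n-\al_*)=\cI^{-1}\Delta_n+o_P(1)$. In particular, $\sqrt n(\hat\al_n-\al_*)$ converges in law to $\cN(0,\cI^{-1})$.
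\end{theorem}
\begin{proof}
We follow the scheme of Ibragimov and Has'minskii \cite{IH}. For $u\in\sqrt n(\Lambda-\al_*)$ put
$$
W_n(u)=\left(L_n(\al_*+u/\sqrt n)/L_n(\al_*)\right)^{1/p}.
$$

\emph{Step 1: equicontinuity.} Fix $n$. By H\"older's inequality, $\int_B|\nabla p_{\al,n}|\le C_n(\int_Bp_{\al,n})^{1-1/p}$ for every set $B$. So the theorems of Scheff\'e and Vitali show that $\al\mapsto p_{\al,n}\in L^1$ is $C^1$. Differentiating the identity $\int p_{\al,n}dx_ndy_n=p_{\al,n-1}$, we see that $\nabla\ln p_{\al,n}$ is a martingale under $P_\al$. By Burkholder's inequality, $\sup_\al E_\al|\nabla\ln p_{\al,n}|^p\le Cn^{p/2}$.

By Morrey's inequality for $\al\mapsto p_{\al,n}^{1/p}$, the function $\sup_\al p_{\al,n}$ is integrable. So $L_n$ is a.s. continuous. Since $L_n(\al)^{1/p}$ is the $L^p(dx)$ norm of $p_{\al,n}^{1/p}$, the triangle inequality gives
$$
E|W_n(u)-W_n(u')|^p\le\int\left|p_{\al_*+u/\sqrt n,n}^{1/p}-p_{\al_*+u'/\sqrt n,n}^{1/p}\right|^pdx\,dy\le C|u-u'|^p.
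$$
Let $\gamma=(p-d)/(2p)$. By Kolmogorov's continuity theorem, the $\gamma$-H\"older constant of $W_n$ on a unit cube has a bounded $p$-th moment, uniformly in $n$ and in the cube.

\emph{Step 2: a test.} Let $l=E[\nabla\ln p_{\al_*,k}|Y_{[0,k]}]$ be the score of $Y_{[0,k]}$, and let $\psi=l\,\bbI(|l|\le K_0)$. The derivative of $\al\mapsto E_\al\psi$ at $\al_*$ is $E[\psi l^{\mathsf T}]$, which is invertible for large $K_0$. By compactness and Assumption \ref{Reg} (3), we can increase $k$ and add finitely many indicator functions to the coordinates of $\psi$ so that $|E_\al\psi-E\psi|\ge c|\al-\al_*|$ on all of $\Lambda$, for some $c>0$.

Let $\bar\psi_n$ be the average of $\psi(Y_{[i,i+k]})$ over $0\le i\le n-k$, and let $B=\{\sqrt n|\bar\psi_n-E\psi|\le K\}$. For a bounded sequence whose strong mixing coefficients decay faster than every power, all moments of the centered sums divided by $\sqrt n$ are bounded, with constants which depend only on these bounds \cite[Chapter 2]{Rio}. Hence $P(B^c)\le C/K^2$, and for every $j$ and all $u$ with $c|u|\ge2K$,
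\begin{equation}\label{test}
E[W_n(u)^p\bbI(B)]\le P_{\al_*+u/\sqrt n}(B)\le C_j|u|^{-j}.
\end{equation}
If $\cI u=0$ for some $u\ne0$, then \eqref{lan} gives $W_n(Ru)\to1$ in probability for every $R$. This contradicts \eqref{test}, so $\cI$ is invertible.

\emph{Step 3: conclusion.} Let $Q$ be a unit cube in the domain of $W_n$ at distance $R\ge2K/c$ from the origin. Choose a grid in $Q$ with mesh $\ve$, where $\ve^{\gamma p}=R^{-d-1}$. If $\sup_QW_n\ge1$, then either $W_n\ge\frac12$ at a grid point, or the H\"older constant is at least a constant times $\ve^{-\gamma}$. Taking $j$ large in \eqref{test}, we get
$$
P\left(B\cap\{\sup\nolimits_QW_n\ge1\}\right)\le C\ve^{-d}R^{-j}+C\ve^{\gamma p}\le C'R^{-d-1}.
$$
These bounds are summable over a cover of the domain by unit cubes with bounded overlap. The point $\hat u_n=\sqrt n(\hat\al_n-\al_*)$ satisfies $W_n(\hat u_n)\ge1$, so $(\hat u_n)$ is tight. By Step 1, \eqref{lan} holds uniformly on compact sets. The quadratic function in \eqref{lan} is strictly concave and has its maximum at $\cI^{-1}\Delta_n$. Therefore $\hat u_n-\cI^{-1}\Delta_n=o_P(1)$.
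\end{proof}

\begin{example}[Stochastic volatility]
Let $X_k=\phi X_{k-1}+\sigma\epsilon_k$ and $Y_k=be^{X_k/2}\epsilon_k'$, with independent standard normal noises. Let $(\phi,\sigma,b)$ range over a compact box on which $|\phi|<1$ and $\sigma,b>0$. This chain satisfies no global Doeblin condition. It is geometrically ergodic, uniformly in the parameter, and the scores are polynomials in Gaussian variables. The mean, the variance and the first autocovariance of $\ln Y_k^2$ form an injective function of the parameter with an invertible derivative, which gives Assumption \ref{Reg} (3). So Theorem \ref{MLE} applies.
\end{example}

\section{Construction of the martingale coboundary representation}\label{MartSec}

\subsection{A Livsic type lemma}
\begin{lemma}\label{Livsic}
Let $g$ be $\cF_{\{0,1\}}$-measurable. Suppose that for every $n\ge1$ we have $S_ng=G_n(\om,X_0,X_n)$ a.s., for some measurable $G_n$. Then $g=c(\om)+h\circ\tau-h$ a.s., where $h$ is $\cF_{\{0\}}$-measurable.
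\end{lemma}
\begin{proof}
Given $\om$, let $X,X',Z,Z'$ be independent paths with law $\mu_\om$. Set
$$
D_n=G_n(\om,X_0,Z_n)-G_n(\om,X_0',Z_n),
$$
and define $D_n'$ in the same way with $Z'$ in place of $Z$. Let $N\ge2n$. Almost surely,
$$
G_N(\om,X_0,X_N)=G_n(\om,X_0,X_n)+G_{N-n}(\te^n\om,X_n,X_N).
$$
The laws of $(\om,X_0,X_n,X_N)$ and $(\om,X_0,Z_n,Z_N')$ are at distance at most $\beta(n)+\beta(N-n)\le2\beta(n)$. So outside an event of probability at most $2\beta(n)$,
$$
G_N(\om,X_0,Z'_N)=G_n(\om,X_0,Z_n)+G_{N-n}(\te^n\om,Z_n,Z'_N).
$$
The same holds with $X_0'$ in place of $X_0$. Subtracting, we get $\bbP(D_n\ne D_N')\le4\beta(n)$.

It follows that $D_n$ and $D_n'$ converge in probability to a common limit $D$. This limit is a function of $(\om,X_0,X_0',Z)$ and also a function of $(\om,X_0,X_0',Z')$. By conditional independence, $D=D(\om,X_0,X_0')$.

The definition of $D_n$ gives, in the limit, $D(\om,x,x'')=D(\om,x,x')+D(\om,x',x'')$ for almost every triple of independent samples of $X_0$. Let $H(\om,x)$ be the smallest median of $D(\om,x,X_0)$ under $\mu_\om$. Taking medians in $x''$, we get $D(\om,x,x')=H(\om,x)-H(\om,x')$ a.s.

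Finally, outside an event of probability at most $\beta(n-1)$,
$$
G_n(\om,X_0,Z_n)=g(\om,X_0,X_1)+G_{n-1}(\te\om,X_1,Z_n).
$$
Subtract the same identity for $X'$ and let $n\to\infty$. By stationarity we obtain
$$
H(\om,X_0)-H(\om,X_0')=g(\om,X_0,X_1)-g(\om,X_0',X_1')+H(\te\om,X_1)-H(\te\om,X_1').
$$
So $g-H+H\circ\tau$ takes the same value on two conditionally independent paths, and it is therefore a function of $\om$. Take $h=-H$.
\end{proof}

\subsection{The martingale difference}
\begin{proposition}\label{Finite}
If $f$ is $\cF_{\{0,1\}}$-measurable and $V<\infty$, then \eqref{dec} holds with $\bbE[m^2]\le V$.
\end{proposition}
\begin{proof}
For $s<t$, the conditional law of $\sum_{k=s}^{t-1}f\circ\tau^k$ given $\cF_{\{s,t\}}$ a.s. has a finite variance, and hence a mean. Let $R_{s,t}$ be this sum minus its conditional mean, and put $R_{s,s}=0$. Then
$$
R_{s,t}\circ\tau^k=R_{s+k,t+k},\qquad\|R_{s,t}\|_{L^2}^2=v_{t-s}\le V(t-s).
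$$
Write $E_k=\bbE[\,\cdot\,|\cF_{(-\infty,k]}]$ and define
$$
m_n=\frac1n\sum_{s=1-n}^0(E_1-E_0)R_{s,s+n}.
$$
By the Cauchy--Schwarz inequality, stationarity and orthogonality,
$$
\|m_n\|_{L^2}^2\le\frac1n\sum_{k=0}^{n-1}\|(E_{k+1}-E_k)R_{0,n}\|_{L^2}^2\le\frac{v_n}n\le V.
$$
Let $m$ be a weak limit of a subsequence. Then $\bbE[m^2]\le V$ and $E_0m=0$. We will use twice that a single term $\frac1n(E_1-E_0)R_{s,s+n}$ has norm at most $\sqrt{V/n}$.

\emph{Step 1: $m$ is $\cF_{\{0,1\}}$-measurable.} Let $s\le0<t$. The function $R_{s,t}-R_{s,0}$ is $\cF_{\{s\}\cup[0,t]}$-measurable, and $(E_1-E_0)R_{s,0}=0$. By the Markov property, $(E_1-E_0)R_{s,t}$ is $\cF_{\{s,0,1\}}$-measurable. For fixed $r$, the terms of $m_n$ with $s>-r$ are negligible. So $m$ is $\cF_{(-\infty,-r]\cup\{0,1\}}$-measurable for every $r$.

By \eqref{more}, $\beta(X_{(-\infty,-r]},X_{[-j,j]}|\om,X_0,X_1)\le2\beta(r-j)$ for $r>j\ge1$. Hence, for every bounded $\cF_{[-j,j]}$-measurable $\xi$,
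$$
\bbE[\xi|\cF_{(-\infty,-r]\cup\{0,1\}}]\longrightarrow\bbE[\xi|\cF_{\{0,1\}}]\quad\text{in }L^2\text{ as }r\to\infty.
$$
By density this holds for all $\xi\in L^2$. Take $\xi=m$.

\emph{Step 2: $S_L(f-m)$ is $\cF_{\{0,L\}}$-measurable for every $L\ge1$.} Let $\cH$ be the closed subspace of $L^2$ consisting of the $\cF_{\bbZ\setminus(0,L)}$-measurable functions. If $s\le0$ and $t\ge L$ then $R_{s,t}-R_{0,L}\in\cH$. The operator $E_L$ fixes $R_{0,L}$ and, by the Markov property, maps $\cH$ into itself. The range of $E_0$ lies in $\cH$. Therefore
\begin{equation}\label{inside}
(E_L-E_0)R_{s,t}-R_{0,L}\in\cH.
\end{equation}
For $0\le k<L\le n$ we have
$$
m_n\circ\tau^k=\frac1n\sum_{s=k+1-n}^k(E_{k+1}-E_k)R_{s,s+n}.
$$
Restricting this sum to $L-n\le s\le0$ removes $L-1$ terms. Summing over $k$, we get
$$
\left\|S_Lm_n-\frac1n\sum_{s=L-n}^0(E_L-E_0)R_{s,s+n}\right\|_{L^2}\le L^2\sqrt{V/n}.
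$$
By \eqref{inside}, the distance from $S_Lm_n-R_{0,L}$ to $\cH$ tends to $0$. Since $\cH$ is weakly closed, $S_Lm-R_{0,L}\in\cH$.

Thus $S_L(f-m)$ is $\cF_{\bbZ\setminus(0,L)}$-measurable. By Step 1 it is also $\cF_{[0,L]}$-measurable. These two $\sigma$-algebras are conditionally independent given $\cF_{\{0,L\}}$, which proves the claim.

Now apply Lemma \ref{Livsic} to $g=f-m$.
\end{proof}

\section{Limit theorems: proofs}\label{ProofSec}

\subsection{A bound on the characteristic functions}
Recall that $\varphi_{n,\om}(t)=\mu_\om(e^{itS_nf/\sqrt n})$.
\begin{proposition}\label{Spread}
Let $f$ be $\cF_{\{0,1\}}$-measurable. Then for a.a. $\om$ and all $t\ne0$,
$$
\limsup_{n\to\infty}|\varphi_{n,\om}(t)|\le e^{-Vt^2/4},
$$
where the right hand side is $0$ when $V=\infty$.
\end{proposition}
\begin{proof}
Fix positive integers $L$ and $K$. Let $\nu$ be the conditional law of $S_Lf$ given $\cF_{\{0,L\}}$, and put
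$$
w=\frac12\iint(s-s')^2\bbI(|s-s'|\le K)\,\nu(ds)\nu(ds').
$$
Since $1-\cos x\ge x^2/4$ for $|x|\le1$, the characteristic function of $\nu$ satisfies $|\hat\nu(u)|^2\le1-u^2w/2$ when $|u|\le1/K$. So $|\hat\nu(u)|\le e^{-u^2w/4}$ for such $u$.

Let $0\le j<L$ and $k_n=[(n-j)/L]$. Condition on all the coordinates outside the open intervals $(j+iL,j+(i+1)L)$, $0\le i<k_n$. The sums over the corresponding blocks become independent, with laws $\nu\circ\tau^{j+iL}$, and the other summands become constant. Hence, for $\sqrt n\ge K|t|$,
\begin{equation}\label{char}
|\varphi_{n,\om}(t)|\le\mu_\om\left(\exp\Big(-\frac{t^2}{4n}\sum_{i<k_n}w\circ\tau^{j+iL}\Big)\right).
\end{equation}
By the ergodic theorem for $\tau^L$ and Lemma \ref{Erg}, the averages $k_n^{-1}\sum_{i<k_n}w\circ\tau^{j+iL}$ converge a.s. to a function $w_j(\om)$. Since $\tau$ is ergodic, $L^{-1}\sum_jw_j(\om)=\bbE[w]$. So for a.a. $\om$ there is $j$ with $w_j(\om)\ge\bbE[w]$. Using this $j$ in \eqref{char}, we get $\limsup_n|\varphi_{n,\om}(t)|\le e^{-t^2\bbE[w]/(4L)}$. As $K\to\infty$ we have $\bbE[w]\to v_L$. It remains to take the supremum of $v_L/L$.
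\end{proof}

\subsection{Proof of Theorems \ref{CLT} and \ref{Mart} for functions of two states}
Let $f$ be $\cF_{\{0,1\}}$-measurable and define $\Sigma^2=V$. If \eqref{dec} holds then
$$
v_n=\bbE\left[\Var(S_nm|\cF_{\{0,n\}})\right]\le n\bbE[m^2],
$$
so $V\le\bbE[m^2]<\infty$. Conversely, if $V<\infty$ then Proposition \ref{Finite} gives a representation \eqref{dec}, and for it $\bbE[m^2]=V$. The argument for part (ii) below gives the limit $\cN(0,\bbE[m^2])$ for any representation, so $\bbE[m^2]$ does not depend on the representation. It remains to prove Theorem \ref{CLT} with this $\Sigma$.

(i) If $V=\infty$ then, by Proposition \ref{Spread}, $\varphi_{n,\om}(t)\to0$ for all $t\ne0$. The claim follows from dominated convergence and Esseen's concentration inequality
\begin{equation}\label{Esseen}
\sup_a\mu_\om(|S_nf-a|\le K\sqrt n)\le CK\int_{-1/K}^{1/K}|\varphi_{n,\om}(t)|\,dt.
\end{equation}

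(ii) Let $V<\infty$. After subtracting a function of $\om$ from $h$ and changing $c$ accordingly, we may assume that $0$ is a median of $h$ under each $\mu_\om$. We have
\begin{equation}\label{tele}
S_nf-A_n=S_nm+h\circ\tau^n-h.
\end{equation}
For a.a. $\om$, the variables $m\circ\tau^k$ are square integrable martingale differences under $\mu_\om$. Since $\tau$ is ergodic, for a.a. $\om$ and $K=0,1,2,\dots$,
$$
\frac1n\sum_{k<n}\bbE\left[m^2\bbI(|m|\ge K)\,|\,\cF_{(-\infty,0]}\right]\circ\tau^k\longrightarrow\bbE\left[m^2\bbI(|m|\ge K)\right]\quad\mu_\om\text{-a.s.}
$$
So the conditional variances converge and the conditional Lindeberg condition holds. By the martingale CLT \cite[Corollary 3.1]{HH},
\begin{equation}\label{mclt}
\Law_{\mu_\om}(S_nm/\sqrt n)\longrightarrow\cN(0,\bbE[m^2])\quad\text{for a.a. }\om.
\end{equation}

Put $u_K(\om)=\mu_\om(\min(1,|h|/K))$ and $d_n(\om)=u_{\sqrt n}(\te^n\om)$. The law of $h\circ\tau^n$ under $\mu_\om$ is the law of $h$ under $\mu_{\te^n\om}$. So by \eqref{tele} and \eqref{mclt}, \eqref{conv} holds along every sequence on which $d_n(\om)\to0$. For $n\ge K^2$ we have $d_n\le u_K\circ\te^n$, and $\int u_K\,d\bbP_0\to0$ as $K\to\infty$. Therefore $d_n\to0$ in $L^1(\bbP_0)$, and by the ergodic theorem $N^{-1}\sum_{n\le N}d_n\to0$ a.s. The latter implies that $d_n(\om)\to0$ along a set of density one.

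(iii) Clearly (a) implies (b). Assume (b). By (i), $V<\infty$. By \eqref{tele} and \eqref{mclt}, for a set of $\om$ of positive measure the sequence $h\circ\tau^n/\sqrt n$ is tight under $\mu_\om$ after subtracting some constants. Its terms have median $0$, so these constants are bounded and the sequence itself is tight. For $\ve\in(0,1)$ let
$$
q_\ve(\om)=\inf\{x\ge0:\mu_\om(|h|>x)\le\ve\}.
$$
Then $\limsup_nq_\ve(\te^n\om)^2/n<\infty$ with positive probability. By Lemma \ref{Tanny} (ii), a.s. $q_\ve(\te^n\om)=o(\sqrt n)$ for all rational $\ve$. So $d_n\to0$ a.s., which gives (a). \qed

\subsection{Proof of Theorem \ref{CLT} in the general case}
Let $f$ be almost finitary, and let $f^*$ and $s$ be as in Lemma \ref{Noise}. By Lemma \ref{Enlarge}, the two previous subsections apply to $f^*$. Let $\Sigma_*$ be its constant.

If $\Sigma_*=\infty$, set $\Sigma=\infty$. By Proposition \ref{Spread} and \eqref{noise}, $\varphi_{n,\om}(t)\to0$ for $t\ne0$, and (i) follows from \eqref{Esseen}.

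If $\Sigma_*<\infty$, use for $f$ the centering $A_n$ of $f^*$. By \eqref{noise}, for a.a. $\om$ and along every sequence on which \eqref{conv} holds for $f^*$,
$$
e^{-itA_n(\om)/\sqrt n}\varphi_{n,\om}(t)\longrightarrow e^{-(\Sigma_*^2-s^2)t^2/2}\quad\text{for all }t.
$$
This forces $\Sigma_*\ge s$, and it gives (ii) with $\Sigma^2=\Sigma_*^2-s^2$. (For convergence in probability, pass to almost surely convergent subsequences.)

Finally, the proof of Lemma \ref{Noise} shows that $S_n(f^*-f)/\sqrt n$ is tight in almost every environment. So (b) for $f$ implies (b) for $f^*$. This implies (a) for $f^*$, and then (a) for $f$ by the last display. \qed

\subsection{Proof of Corollary \ref{VarCor}}
Since $S_{n+1}f=f+S_nf\circ\tau$, the set of $\om$ for which $\Var_{\mu_\om}(S_nf)=O(n)$ is $\te$-invariant, and so it has full measure. By Chebyshev's inequality, condition (b) of Theorem \ref{CLT} holds. Thus, for a.a. $\om$, the variables $(S_nf-A_n)/\sqrt n$ converge in law to $\cN(0,\Sigma^2)$ and have bounded variances. It follows that they are bounded in $L^2(\mu_\om)$ and that their means tend to $0$. This proves the first assertion.

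For the second, let $G(\om)=\sum_{k\ge0}|\Cov_{\mu_\om}(f,f\circ\tau^k)|$. Then $\Var_{\mu_\om}(S_nf)\le2\sum_{k<n}G(\te^k\om)$, which is a.s. $O(n)$ when $G\in L^1(\bbP_0)$. \qed

\end{document}
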